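\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,booktabs}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\EU}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Mo}{\mathscr{M}}
\newcommand{\M}{\overline{\mathscr{M}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\crr}{cr}

\title[Molecules and linkages on the three-sphere]{Counting realizations of molecules and linkages on the three-sphere}
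\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a combinatorial algorithm for the number of complex conformations of any isostatic molecule with general bond lengths and bond angles in spherical or hyperbolic three-space. It extends to every general isostatic linkage of rigid bodies with hinges and ball joints. A conformation is encoded by two points of the moduli space of rational curves with marked points, and the count becomes a sum over pairs of trees. For molecules, the result bounds the number of conformations in Euclidean space. We prove that this bound is strict for a molecule with five rings.
\end{abstract}

\maketitle

\section{Introduction}

Once a graph is known to be rigid, the next question is in how many ways it can be realized with given general edge lengths. In dimension two, and over the complex numbers, there are combinatorial answers. For minimally rigid graphs, Capco et al.~\cite{Capco} found a recursion in the plane. Gallet, Grasegger and Schicho~\cite{GGS} found one on the sphere, and proposed it as a first step towards dimension three. Later work gave a tropical formula in the plane~\cite{Clarke} and extended both algorithms to all rigid graphs~\cite{DGSTW}. In dimension three, generic rigidity has very recently been characterized~\cite{Graver}. For the number of realizations there are bounds and divisibility results, but Dewar, Nixon and Smith~\cite{DNS} record that no combinatorial algorithm is known.

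The spatial structures most studied in chemistry and kinematics are \emph{molecules}, in which bond lengths and bond angles are fixed, and \emph{linkages}, in which rigid bodies are connected by joints. Katoh and Tanigawa~\cite{KT} proved the molecular conjecture of Tay and Whiteley~\cite{TW}: a general molecule is rigid exactly when the general hinge linkage on the same graph is. The simplest instance of the counting problem is a ring with six bonds, or six hinges. The answer $16$ is a classical result of kinematics \cite{Primrose, LeeLiang}; see~\cite{EM} for the molecular version. We solve the problem for any number of rings, in three-dimensional space of constant nonzero curvature.

\textbf{Our result.}
For an isostatic molecule with $L$ independent rings, the number of conformations on the complex three-sphere is
\[
 2^{-L} \sum_{(T,T')} \wt(T)\, \wt(T')\, \bigl|\det C(T,T')\bigr|
\]
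(Theorem~\ref{thm:main}). Here $T$ and $T'$ are trees, $C(T,T')$ is a matrix with entries $0,\pm1$ read off from them, and a sign condition on its inverse selects the pairs in the sum. The weights are computed by the algorithm of~\cite{GGS}. The general hinge linkage on the same graph has the same number of realizations, which is an enumerative form of the molecular theorem (Theorem~\ref{thm:hinge}). An explicit linear combination of such sums handles linkages that also have ball joints (Theorem~\ref{thm:ball}). Hyperbolic space has the same complexification as the sphere, so it is covered too.

We do not obtain a formula for arbitrary rigid graphs, nor for Euclidean space. By a theorem of Dewar and Grasegger~\cite{DG}, our count for molecules is an upper bound for the Euclidean one. The two agree for the ring with six bonds, but we prove that they differ in general (Theorem~\ref{thm:flat}).

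Three earlier ideas enter the proofs. The use of the moduli space of rational curves comes from~\cite{GGS}. The description of a line of elliptic space by two points on two spheres, and its Euclidean limit over the dual numbers, go back to Study (see~\cite{Tab}). The degree of a monomial map is computed as in tropical elimination theory~\cite{ST}. The observation that connects them is that bond lengths act on torsion angles as a translation in an algebraic torus, so general lengths give a general translation.

\textbf{Structure of the paper.}
Section~\ref{sec:real} states the problem, and Section~\ref{sec:pairs} translates it to the moduli space. Section~\ref{sec:moduli} provides the degree formula, and Section~\ref{sec:alg} the algorithm. Linkages are treated in Section~\ref{sec:link} and Euclidean space in Section~\ref{sec:flat}. Section~\ref{sec:ex} contains an example.

\section{Realizations of molecules}
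\label{sec:real}

We work over $\C$. The determinant is a nondegenerate quadratic form on $2\times2$ matrices, so the three-sphere can be identified with $\SP=\SL_2$. The scalar product is $\langle p,q\rangle=\frac12\operatorname{tr}(p^{-1}q)$. The \emph{motions} of $\SP$ are the maps $p\mapsto g'pg^{-1}$ with $g,g'\in\SL_2$. They form the group $\SO_4=(\SL_2\times\SL_2)/\pm(1,1)$. Euclidean space is $\EU=\mathfrak{sl}_2$ with the form $-\det$, and its motions are the maps $P\mapsto gPg^{-1}+P_0$.

\begin{definition}
A \emph{molecule} is a connected simple graph $H=(V,E)$ of minimum degree at least two. Its vertices are \emph{atoms}, its edges are \emph{bonds}, and we put $L=|E|-|V|+1$. The \emph{star} of an atom consists of the atom and its neighbors. Two placements $V\to\SP$, or $V\to\EU$, are \emph{conformers} if on every star they differ by a motion.
\end{definition}

Each bond allows one rotation and each ring imposes six conditions. We therefore assume throughout that $|E|=6L$. We call $H$ \emph{isostatic} if a general placement has finitely many conformers up to motions. This means that the square $H^2$, which joins atoms at distance at most two, is generically rigid. The condition is the same in $\SP$ and in $\EU$~\cite{Eft}. By~\cite{KT}, it holds exactly when $5|E'|\le 6(|V'|-1)$ for every nonempty subgraph $(V',E')$.

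Let $N_\SP(H)$ and $N_\EU(H)$ be the numbers of conformers of a general placement, up to motions. We set both to zero if $H$ is not isostatic.

\smallskip
\textbf{Goal.} Compute $N_\SP(H)$ from the graph $H$.

\section{Realizations as pairs of points on a moduli space}
\label{sec:pairs}

Orient the bonds, and write $e=uv$ for a bond from $u$ to $v$. Give each bond two labels $e^0$ and $e^\infty$. Let $A$ be the set of all labels, and $A_v$ the set of labels of the bonds at $v$. Let $\Mo_{0,A}$ be the space of tuples $(x_a)_{a\in A}$ of distinct points of $\p^1$, up to $\PGL_2$. Forgetting points gives a map
\[
 \pi\colon \Mo_{0,A}\longrightarrow B:=\prod_{v\in V}\Mo_{0,A_v},
 \qquad Y_b:=\pi^{-1}(b).
\]
Its source has dimension $12L-3$, and $\dim B=4|E|-3|V|=9L-3$.

For distinct labels we put $\crr(a_1,a_2,a_3,a_4)=z(x_{a_4})/z(x_{a_3})$, where $z$ is a coordinate on $\p^1$ with $z(x_{a_1})=0$ and $z(x_{a_2})=\infty$. For each bond $e=uv$, choose labels $i_e\in A_u$ and $j_e\in A_v$ different from $e^0,e^\infty$. The \emph{torsion} of $e$ is the function
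\[
 t_e=\crr(e^0,e^\infty,i_e,j_e).
\]

\begin{definition}
A \emph{marked placement} is a placement $p\colon V\to\SP$ together with an eigenvalue $\mu_e\ne\pm1$ of $p_u^{-1}p_v$ for each bond $e=uv$. Let $x_{e^\infty},x_{e^0}\in\p^1$ be the eigenlines for $\mu_e$ and $\mu_e^{-1}$. For $a\in\{e^0,e^\infty\}$ put $x'_a=p_ux_a=p_vx_a$. If each tuple $x|_{A_v}$ has distinct entries, these tuples define a point $b\in B$, and we call $(b,\mu)\in B\times(\C^*)^E$ the \emph{type} of the marked placement.
\end{definition}

A motion $(g,g')$ replaces $(x,x')$ by $(gx,g'x')$ and preserves the type.

\begin{lemma}
\label{lem:type}
Up to motions, there are exactly $N_\SP(H)$ marked placements of a given general type. For each of them, both $x$ and $x'$ have distinct entries.
\end{lemma}
\begin{proof}
Move $p_v$ to the identity matrix. Each neighbor of $v$ is then determined by its eigenlines and eigenvalues, and the stabilizer of the identity acts by conjugation. Hence two marked placements with the same $\mu$ have the same type if and only if they are conformers.

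Marked placements that have a type form a variety of pure dimension $3|V|$, on which $\SO_4$ acts with finite stabilizers. The space of types has dimension $15L-3=3|V|-6$. If $H$ is not isostatic, a general type therefore does not occur. If $H$ is isostatic, every component dominates the space of types, and a general fiber avoids any given invariant subvariety of smaller dimension. A coincidence among the $x_a$, or among the $x'_a$, defines such a subvariety.
\end{proof}

\begin{remark}
\label{rem:square}
Let $k$ be the number of atoms of degree at least three. The edge lengths of $H^2$ determine a general star with three points up to a motion, and a larger one up to a motion and the reflection $p\mapsto p^{-1}$. Reflecting the star of $v$ exchanges all labels $e^0$ and $e^\infty$ in the factor $\Mo_{0,A_v}$. This is an automorphism of $B$, so it takes general types to general types. For isostatic $H$, the bar-and-joint graph $H^2$ thus has $2^kN_\SP(H)$ realizations up to $\SO_4$.
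\end{remark}

\begin{proposition}
\label{prop:translate}
For general $b\in B$ and $\tau\in(\C^*)^E$, the system
\begin{equation}
\label{eq:torsion}
 t_e(x')=\tau_e\,t_e(x)\qquad(e\in E)
\end{equation}
has exactly $2^LN_\SP(H)$ solutions $(x,x')\in Y_b\times Y_b$.
\end{proposition}
\begin{proof}
Let $x,x'$ be tuples representing points of $Y_b$. For each atom $v$ there is a unique $\bar p_v\in\PGL_2$ taking $x|_{A_v}$ to $x'|_{A_v}$. For a bond $e=uv$, choose a coordinate $z$ with $z(x_{e^0})=0$ and $z(x_{e^\infty})=\infty$. The map $\bar p_u^{-1}\bar p_v$ fixes both points, so it is a dilation $z\mapsto\kappa z$. Computing $t_e(x')$ in the coordinate $z\circ\bar p_u^{-1}$ gives
\[
 t_e(x')=\frac{z(\bar p_u^{-1}\bar p_v\,x_{j_e})}{z(x_{i_e})}=\kappa\,t_e(x).
\]
Thus a solution of~\eqref{eq:torsion}, together with lifts of the $\bar p_v$ to $\SL_2$, gives a marked placement of type $(b,\mu)$ with $\mu_e^2=\tau_e$ for all $e$. By Lemma~\ref{lem:type}, every marked placement of such a type arises in this way.

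Up to motions, there are $2^{|E|}N_\SP(H)$ of these placements. A motion fixing both $x$ and $x'$ is $p\mapsto\pm p$, so each solution accounts for $2^{|V|-1}$ of them. Since $|E|-|V|+1=L$, the statement follows.
\end{proof}

\section{The moduli space and the degree of a monomial map}
\label{sec:moduli}

In this section $A$ is any finite set, and the $A_v$ are any subsets with at least three elements. We define $B$, $\pi$ and $Y_b$ as before, and put $r=|A|-3-\dim B$.

We use the following facts about the smooth projective compactification $\M_{0,A}$ by stable curves~\cite{Keel}.
\begin{itemize}
\item The boundary has simple normal crossings. It has one component $D_\sigma$ for each \emph{split} $\sigma$, that is, each partition of $A$ into two parts of size at least two.
\item Some of these components have a common point exactly when their splits are given by the inner edges of a tree $T$ with leaf set $A$ and all nodes of degree at least three. Their intersection is $D_T\cong\prod_n\M_{0,A_n}$, where $A_n$ is the set of branches at the node $n$.
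\item The order of $\crr(a_1,a_2,a_3,a_4)$ along $D_\sigma$ is $1$ if $\sigma$ separates $\{a_1,a_4\}$ from $\{a_2,a_3\}$. It is $-1$ if $\sigma$ separates $\{a_1,a_3\}$ from $\{a_2,a_4\}$, and $0$ otherwise.
\end{itemize}

\begin{definition}
\label{def:weight}
In each $A_v$ fix three labels, and take all quadruples in $A_v$ that contain them. Let $Q$ be the list of all these quadruples, so that $|Q|=\dim B$. Let $T$ be a tree with $r$ inner edges. If an edge of $T$ divides a member of $Q$ into two pairs, put $\wt(T)=0$. Otherwise each member of $Q$ lies in four different branches at exactly one node $n$. Let $Q_n$ be the resulting list of quadruples of branches, and put
\[
 \wt(T)=\prod_n d(A_n,Q_n).
\]
Here $d(A_n,Q_n)$ is zero unless $|Q_n|=|A_n|-3$. In that case it is the number of points of $\Mo_{0,A_n}$ at which the cross-ratios in $Q_n$ take given general values.
\end{definition}

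The numbers $d(A_n,Q_n)$ are exactly those computed by the recursion \texttt{CountRealizations} in \cite[Section~5]{GGS}. The cross-ratios in $Q$ are coordinates on $B$. On $D_T$, each of them is either constant or the corresponding cross-ratio of one factor $\M_{0,A_n}$. Hence $\wt(T)$ is the number of points of $D_T$ over a general point of $B$.

Let $f_1,\dots,f_{2r}$ be Laurent monomials in cross-ratios of $x$ and of $x'$. For trees $T,T'$ with $r$ inner edges each, let $C(T,T')$ be the following $2r\times 2r$ matrix. Its $i$-th row lists the orders of $f_i$ along the divisors $D_\sigma\times\M_{0,A}$ for $\sigma$ in $T$, and $\M_{0,A}\times D_{\sigma'}$ for $\sigma'$ in $T'$. We call $(T,T')$ \emph{positive} if this matrix is invertible and the first nonzero entry in every row of its inverse is positive.

The next formula is an instance of the pushforward formula of Sturmfels and Tevelev~\cite{ST}. We prove it directly, since we need it also for $b=b'$.

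\begin{proposition}
\label{prop:degree}
There is a dense open set $B^\circ\subset B$ such that, for all $b,b'\in B^\circ$, the number of points in a general fiber of $f\colon Y_b\times Y_{b'}\to(\C^*)^{2r}$ is
\[
 \sum_{(T,T')\ \mathrm{positive}}\wt(T)\,\wt(T')\,\bigl|\det C(T,T')\bigr|.
\]
\end{proposition}
\begin{proof}
The map $\pi$ extends to the compactifications. By generic smoothness, we can choose $B^\circ$ over which $\M_{0,A}$ and all the $D_T$ are smooth, possibly empty. Let $X$ be the product of the compactified fibers over $b$ and $b'$. It is smooth and projective of pure dimension $2r$, or empty, and its boundary has simple normal crossings. The points that lie on $2r$ boundary divisors are indexed by pairs $(T,T')$ of trees with $r$ inner edges, and each pair occurs $\wt(T)\wt(T')$ times. We call these points \emph{corners}.

Choose $\lambda_1\gg\dots\gg\lambda_{2r}>0$, linearly independent over $\Q$. A pair with invertible matrix $C$ is then positive if and only if $C^{-1}\lambda$ has positive entries. We treat each component $X_0$ of $X$ separately. Near a corner, each $f_i$ is a unit times a monomial in local coordinates, with exponent matrix $C$. If $C$ is invertible, the $f_i$ are algebraically independent. So a component on which $f$ is not dominant contributes zero to both sides.

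Suppose that $f$ is dominant on $X_0$. Let $\nu$ be the monomial valuation of $\C(f_1,\dots,f_{2r})$ with $\nu(f_i)=\lambda_i$. Its residue field is $\C$. Since there is no defect in residue characteristic zero \cite[Section~3.3]{EP}, the degree of $f$ on $X_0$ is the sum of the ramification indices of the extensions of $\nu$ to $\C(X_0)$.

Let $\nu'$ be an extension. It has a center on $X_0$. Let $y_j$ be local equations of the boundary divisors containing the center. Each $\lambda_i$ is an integer combination of the positive numbers $\nu'(y_j)$. As the $\lambda_i$ are independent, the center is a corner, its matrix $C$ is invertible, and $\nu'(y)=C^{-1}\lambda$. In particular the corner belongs to a positive pair.

Every element of the local ring at this corner is a finite sum of distinct monomials in $y$ with unit coefficients. Distinct monomials have distinct values, so the corner determines $\nu'$. Conversely, at any corner of a positive pair, the monomial valuation with weights $C^{-1}\lambda$ extends $\nu$. Its ramification index is $|\det C|$.
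\end{proof}

\section{The algorithm}
\label{sec:alg}

We return to a molecule, so that $r=3L$. For a split $\sigma$, let $c(\sigma)\in\{0,\pm1\}^E$ be the vector of orders of the torsions:
\[
 c_e(\sigma)=
 \begin{cases}
  \phantom{-}1&\text{if $\sigma$ separates $\{e^0,j_e\}$ from $\{e^\infty,i_e\}$},\\
  -1&\text{if $\sigma$ separates $\{e^0,i_e\}$ from $\{e^\infty,j_e\}$},\\
  \phantom{-}0&\text{otherwise}.
 \end{cases}
\]
Order the bonds and take $f_e=t_e(x')/t_e(x)$. The columns of $C(T,T')$ are then $-c(\sigma)$ for $\sigma$ in $T$, and $c(\sigma')$ for $\sigma'$ in $T'$.

\begin{theorem}
\label{thm:main}
For every molecule $H$ with $|E|=6L$,
\[
 N_\SP(H)=2^{-L}\sum_{(T,T')\ \mathrm{positive}}\wt(T)\,\wt(T')\,\bigl|\det C(T,T')\bigr|,
\]
where $T$ and $T'$ range over the trees with leaf set $A$ and $3L$ inner edges.
\end{theorem}
\begin{proof}
The solutions of~\eqref{eq:torsion} form a general fiber of $f$ on $Y_b\times Y_b$. Apply Propositions~\ref{prop:translate} and~\ref{prop:degree}.
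\end{proof}

This proves that the following procedure is correct. It uses only trees and integer matrices, and makes no random choices.

\medskip
\noindent\textbf{Algorithm} \texttt{CountConformations}.

\noindent\textbf{Input:} a molecule $H$ with $|E|=6L$. \textbf{Output:} $N_\SP(H)$.
\begin{enumerate}
\item Form the labels $A$ and the quadruples $Q$, and choose the labels $i_e,j_e$.
\item List the splits $\sigma$ with $c(\sigma)\neq0$ that divide no member of $Q$ into two pairs.
\item List the trees $T$ whose inner edges are $3L$ of these splits. Compute $\wt(T)$ by calling \texttt{CountRealizations} at each node.
\item Add up $\wt(T)\wt(T')|\det C(T,T')|$ over all positive pairs of listed trees.
\item Return the sum divided by $2^L$.
\end{enumerate}

\begin{remark}
One can also apply Proposition~\ref{prop:degree} with no subsets $A_v$, and add the cross-ratios in $Q$, of both $x$ and $x'$, to the list of monomials. The fiber has the same cardinality, but now the trees are trivalent and all weights equal one. Each summand is a nonnegative integer computable in polynomial time, so the function $H\mapsto 2^LN_\SP(H)$ belongs to the class $\#\mathrm P$.
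\end{remark}

\section{Linkages with hinges and ball joints}
\label{sec:link}

Let $\Gamma=(V,E)$ be a connected oriented multigraph without loops, and let $L=|E|-|V|+1$. Its vertices represent rigid bodies, and each edge $e$ carries a \emph{joint} $J_e\subset\SO_4$. The \emph{ball joint} $\{(g,g)\}$ is the stabilizer of a point. The \emph{hinge} $\{(g,g): g\text{ diagonal}\}$ fixes a great circle pointwise. We assume that the codimensions of the joints add up to $6(|V|-1)$.

The \emph{geometry} of the linkage consists of an element $a_{v,e}\in\SO_4$ for each end $v$ of each edge $e$, which locates the joint in the body. A \emph{realization} is a tuple $(\gamma_v)\in\SO_4^V$, up to a common left factor, such that
\begin{equation}
\label{eq:joint}
 (\gamma_ua_{u,e})^{-1}\,\gamma_va_{v,e}\in J_e\qquad\text{for all }e=uv.
\end{equation}
Let $N(\Gamma)$ be the number of realizations for a general geometry. It is finite by Kleiman's theorem on general translates~\cite{Kleiman}.

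We define $\bar N$ in the same way for joints that are locally closed subvarieties of $\GG=\SO_4/\pm1=\PGL_2\times\PGL_2$. For hinges and ball joints,
\begin{equation}
\label{eq:sign}
 \bar N(\Gamma)=2^LN(\Gamma).
\end{equation}
Indeed, a realization in $\GG$ has $2^{|V|-1}$ lifts to $\SO_4$. Since $J_e\cap -J_e=\emptyset$, each lift realizes exactly one of the $2^{|E|}$ geometries obtained by changing signs at the heads of the edges. All these geometries are general.

\begin{theorem}
\label{thm:hinge}
Let $H$ be a molecule with $|E|=6L$. The general linkage on $H$ in which every joint is a hinge has $N_\SP(H)$ realizations.
\end{theorem}
\begin{proof}
Work in $\GG$. For $e=uv$, write $\gamma_ua_{u,e}=(g,g')$ and put
\[
 x_{e^0}=g(0),\quad x_{e^\infty}=g(\infty),\quad x'_{e^0}=g'(0),\quad x'_{e^\infty}=g'(\infty).
\]
The variety of all geometries together with a realization is irreducible, and on it the elements $\gamma_ua_{u,e}$ can be chosen freely. So for a general geometry, $x$ and $x'$ have distinct entries in every realization.

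The element in~\eqref{eq:joint} is a pair of dilations exactly when $\gamma_va_{v,e}$ gives the same four points. The tuples $(\gamma_v)$ with this property and with distinct entries correspond to the points of $Y_b\times Y_{b'}$, where $b$ and $b'$ are determined by the geometry. The two dilation factors are $t_e(x)$ and $t_e(x')$, up to constants determined by the geometry. Their equality is therefore a system of the form~\eqref{eq:torsion}.

The pair $(b,b')$ is general. So is $\tau$, because multiplying $a_{v,e}$ on the right by a pair of dilations changes only $\tau_e$. By Proposition~\ref{prop:degree}, the number of solutions is the same as on $Y_b\times Y_b$. Now compare Proposition~\ref{prop:translate} with~\eqref{eq:sign}.
\end{proof}

To treat ball joints, we first enlarge the class of joints. To $g\in\PGL_2$ attach the six points $0,1,\infty,g(0),g(1),g(\infty)$. A \emph{monomial function} of $(g,g')\in\GG$ is a Laurent monomial in cross-ratios of the six points of $g$ and of the six points of $g'$. Examples are
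\[
 \alpha=g(\infty),\qquad \beta=g^{-1}(\infty),\qquad \rho=g(0)/g(\infty),\qquad 1-\rho,
\]
and the same functions $\alpha',\beta',\rho',1-\rho'$ of $g'$. A \emph{monomial joint} is a general fiber of a tuple of algebraically independent monomial functions. Up to translation and closure, the hinge is the monomial joint given by $g(0),g(\infty),g'(0),g'(\infty)$ and $\beta'/\beta$.

\begin{lemma}
\label{lem:monomial}
If all joints are monomial, then $\bar N$ is given by Proposition~\ref{prop:degree}. Here $A$ has three labels for each end of each edge, $A_v$ consists of the labels at $v$, and the $f_i$ are the functions that define the joints.
\end{lemma}
\begin{proof}
Let $x$ and $x'$ record the images of $0,1,\infty$ under the two components of all the $\gamma_va_{v,e}$. This identifies a dense open subset of $\GG^V/\GG$ with $Y_b\times Y_{b'}$, for general $b$ and $b'$. Cross-ratios are invariant under $\PGL_2$, so a monomial function of the element in~\eqref{eq:joint} is a monomial in cross-ratios of the six labels of $e$. Thus the realizations form a general fiber of $f$.
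\end{proof}

For $i=1,\dots,5$, let $J^{(i)}$ be the monomial joint given by $\alpha'/\alpha$, $\beta'/\beta$ and $\varphi_i$, where
\[
 \varphi_1=\frac{\rho'}{\rho},\qquad \varphi_2=\frac{1-\rho'}{1-\rho},\qquad
 \varphi_3=\frac{\varphi_1}{\varphi_2},\qquad \varphi_4=\rho,\qquad \varphi_5=\rho'.
\]
Let $\Delta\subset\GG$ be the ball joint. For threefolds $X,J\subset\GG$, let $X\cdot J$ be the number of points in which a general two-sided translate of $X$ meets $J$. The next lemma is an identity in the ring of conditions of De Concini and Procesi~\cite{DCP}.

\begin{lemma}
\label{lem:ball}
For every closed irreducible threefold $X\subset\GG$,
\[
 2\,X\cdot\Delta=X\cdot J^{(1)}+X\cdot J^{(2)}+X\cdot J^{(3)}-X\cdot J^{(4)}-X\cdot J^{(5)}.
\]
\end{lemma}
\begin{proof}
Let $\GG^\circ\subset\GG$ be the set where all eight matrix entries are nonzero. There $\rho,\rho'\notin\{0,1,\infty\}$, and we can write
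\[
 g=\begin{pmatrix}\alpha&-\rho\alpha\beta\\1&-\beta\end{pmatrix},\qquad \det g=-\alpha\beta(1-\rho),
\]
and likewise for $g'$. Let $Z\subset\GG^\circ$ be given by $\alpha=\alpha'$ and $\beta=\beta'$. Diagonal matrices rescale $\alpha$ from the left and $\beta$ from the right, and preserve $\rho$. So $J^{(i)}$ is a translate of a general fiber of $\varphi_i$ on $Z$.

Replace $X$ by a general translate. By Kleiman's theorem, $K=X\cap Z$ is a reduced curve, possibly empty, and $X$ meets $\Delta$ transversally and only inside $\GG^\circ$. Hence $\rho-\rho'$ has exactly $X\cdot\Delta$ zeros on $K$, all simple. Moreover $X\cdot J^{(i)}$ is the degree of $\varphi_i$ on the smooth complete model $\bar K$ of $K$. Let $\partial K$ be the set of points of $\bar K$ that do not map to $K$.

We claim that $\varphi_1$ and $\varphi_2$ are not both equal to $1$ at any $P\in\partial K$. Suppose they are. As we approach $P$, the quotients of corresponding entries of $g'$ and $g$ tend to $1$, and so does the quotient of the determinants. Permute rows and columns so that the upper left entry has the smallest order at $P$, and factor
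\[
 g=\begin{pmatrix}1&0\\g_{21}/g_{11}&1\end{pmatrix}
 \begin{pmatrix}g_{11}&0\\0&\det g/g_{11}\end{pmatrix}
 \begin{pmatrix}1&g_{12}/g_{11}\\0&1\end{pmatrix}.
\]
Factor $g'$ in the same way. The outer factors of $g$ and $g'$ have the same finite limits, and the quotient of the middle factors tends to $1$. So $g'=h_1gh_2$ with $h_1,h_2\to1$. It follows that $(g,g')$ and $(g,g)$ have the same limit in any compactification of $\GG$ to which the two-sided action extends. This limit lies in $\bar X\cap\bar\Delta$.

Take the blow-up of $\p^3\times\p^3$ along $\{\det g=\det g'=0\}$. The boundary of $\bar\Delta$ is a surface on which $\det g/\det g'$ is finite and nonzero. So it lies in the five-dimensional orbit that is open in the exceptional divisor. The closure $\bar X$ meets this orbit in dimension at most two. Since $X$ is a general translate, $\bar X$ misses the surface. Thus the limit lies in $X\cap\Delta\subset K$, a contradiction. This proves the claim.

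For $P\in\bar K$, let $n_P$ and $n'_P$ be its multiplicities in the pullbacks of the divisor $[0]+[1]+[\infty]$ under $\rho$ and $\rho'$. Let $m_P$ be its multiplicity in the pullback of the diagonal of $\p^1\times\p^1$ under $(\rho,\rho')$. Let $P\in\partial K$. By the claim, $m_P=\min(n_P,n'_P)$ if $\rho(P)=\rho'(P)\in\{0,1,\infty\}$, and $m_P=0$ otherwise. In both cases the definition of the $\varphi_i$ gives
\[
 |\ord_P\varphi_1|+|\ord_P\varphi_2|+|\ord_P\varphi_3|=2(n_P+n'_P-2m_P).
\]
Put $\delta=\deg\rho+\deg\rho'$. Over $\partial K$, the numbers $n_P+n_P'$ add up to $3\delta$, and the numbers $m_P$ add up to $\delta-X\cdot\Delta$. Summing the last display therefore gives
\[
 \deg\varphi_1+\deg\varphi_2+\deg\varphi_3=\delta+2\,X\cdot\Delta.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:ball}
Let $\Gamma$ be a linkage with hinges and $k$ ball joints. For $\mathbf i\in\{1,\dots,5\}^k$, let $\Gamma_{\mathbf i}$ be obtained by replacing the $j$-th ball joint by $J^{(i_j)}$ for every $j$. Then
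\[
 N(\Gamma)=2^{-L-k}\sum_{\mathbf i}(-1)^{\#\{j\,:\,i_j\ge4\}}\,\bar N(\Gamma_{\mathbf i}),
\]
and each $\bar N(\Gamma_{\mathbf i})$ is the sum over pairs of trees given by Lemma~\ref{lem:monomial}.
\end{theorem}
\begin{proof}
Let $e=uv$ be a ball joint, and fix a general geometry at all other edges. By Kleiman's theorem, the other conditions~\eqref{eq:joint} define a reduced subvariety of $\GG^V/\GG$ that is empty or of pure dimension three. Push it forward under $\gamma_u^{-1}\gamma_v$ to a three-dimensional cycle $X$ on $\GG$. For any three-dimensional joint $J$ placed at $e$, we have $\bar N=X\cdot J$. Apply Lemma~\ref{lem:ball} to the components of $X$, repeat this for each ball joint, and use~\eqref{eq:sign}.
\end{proof}

\section{Comparison with Euclidean space}
\label{sec:flat}

Let $H_*$ consist of a ring $o_1w_1o_2w_2\cdots o_5w_5$ with ten bonds, together with a path of five bonds from $o_i$ to $o_{i+2}$ for $i=1,\dots,4$. Indices are taken modulo $5$. This molecule has $26$ atoms and $30$ bonds, and $L=5$.

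\begin{theorem}
\label{thm:flat}
Every molecule with $|E|=6L$ satisfies $N_\EU(H)\le N_\SP(H)$. The molecule $H_*$ is isostatic, and $N_\EU(H_*)<N_\SP(H_*)$.
\end{theorem}

The first statement follows from~\cite{DG}. We reprove it because the second one uses the same deformation. Put
\[
 \Lambda(s)=\begin{pmatrix}s&0\\0&1/s\end{pmatrix},\qquad
 \Omega(s)=\begin{pmatrix}0&-1/s\\s&0\end{pmatrix},\qquad
 \Theta(h)=\begin{pmatrix}1&h\\0&1\end{pmatrix}.
\]

\begin{proof}
\emph{Step 1: one system for both spaces.}
Choose a general matrix $R_{v,e}\in\SL_2$ for each end of each bond. The points $R_{v,e}(0)$ and $R_{v,e}(\infty)$ define a general $b\in B$. Say that $s\in(\C^*)^E$ \emph{closes} if there are $g_v\in\SL_2$ with
\begin{equation}
\label{eq:close}
 g_uR_{u,e}\Lambda(s_e)=g_vR_{v,e}\qquad\text{for all }e=uv.
\end{equation}
The $g_v$ are unique up to a common left factor. They exist exactly when the products of matrices along $L$ fundamental cycles equal the identity. In local coordinates at the identity, we write this as a system $F(s)=0$ of $3L$ equations.

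Suppose that $s$ and $\mu s$ close, with matrices $g_v$ and $g'_v$. Then $p_v=g'_vg_v^{-1}$ satisfies
\[
 p_u^{-1}p_v=(g_uR_{u,e})\,\Lambda(\mu_e)\,(g_uR_{u,e})^{-1},
\]
so it is a marked placement of type $(b,\mu)$. Conversely, such a placement determines each $g_v$ up to sign, and then $g'_v=p_vg_v$. For general $\mu$, the number of such $s$ is therefore $2^{|V|-1}N_\SP(H)$.

Repeat this over the dual numbers $\C[\theta]/(\theta^2)$, with $\mu_e=1+\theta m_e$ and $p_v=1+\theta P_v$. We obtain placements in $\EU$ for which $P_v-P_u$ has eigenvalues $\pm m_e$, and the eigenlines at each atom are prescribed by $b$. Lemma~\ref{lem:type} holds for these with the same proof. Now consider the system
\[
 F(s)=0,\qquad \frac{F(s+\eps ms)-F(s)}{\eps}=0. \tag{$*_\eps$}
\]
It has $6L$ equations in $6L$ unknowns, and is holomorphic in $\eps$. For general $m$, the system $(*_0)$ has exactly $2^{|V|-1}N_\EU(H)$ solutions.

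An isolated solution of a square holomorphic system gives nearby isolated solutions of every nearby system. So for small $\eps\ne0$, there is an isolated solution of $(*_\eps)$ near each solution of $(*_0)$. By the same principle, $(*_\eps)$ has at most $2^{|V|-1}N_\SP(H)$ isolated solutions. This proves the inequality. For $H_*$, it suffices to find an isolated solution of $(*_\eps)$ that is unbounded as $\eps\to0$. This also gives $N_\SP(H_*)>0$, so that $H_*$ is isostatic.

\emph{Step 2: rescaling.}
Call the bonds $w_io_{i+1}$, and the second and fourth bond of each path, \emph{links}. Every atom lies on exactly one link. The other bonds are \emph{arms}. Deleting the links leaves nine \emph{clusters}. Five of them are centered at the $o_i$. The other four are the middle bonds of the paths, and for these we choose either end as the center. Orient all arms away from the centers.

For an atom $w$ with link $e$, put $G_w=g_wR_{w,e}$ if $w$ is the head of $e$, and $G_w=g_wR_{w,e}\Omega(1)^{-1}$ if it is the tail. Equations~\eqref{eq:close} become
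\[
 G_{\tilde w}=G_w\Omega(s_e)\ \text{ for a link }e=w\tilde w,\qquad
 G_w=G_oM_w(s_f)\ \text{ for an arm }f=ow.
\]
Here $M_w(s)$ is $\Lambda(s)$ multiplied on both sides by general constant matrices. Its upper right entry thus has a simple zero $\bar s_w\ne0$. Substitute
\[
 G_w=U_w\Lambda(\eps^{-1/2}),\qquad s_e=\ell_e/\eps,\qquad s_f=\bar s_w+\eps y_w .
\]
A link equation becomes $U_{\tilde w}=U_w\Omega(\ell_e)$. In an arm equation, the upper right entry of $M_w$ is divided by $\eps$ and the lower left entry is multiplied by $\eps$. The resulting matrix is holomorphic in $\eps$. At $\eps=0$ it equals $\Theta(c_wy_w)\Lambda(\kappa_w)$ for some nonzero constants $c_w,\kappa_w$.

Treat the equations for $s+\eps ms$ in the same way, with matrices $U'_w$. This replaces $\ell_e$ by $\ell_e+O(\eps)$ and $y_w$ by $y_w+\bar s_wm_f+O(\eps)$. Put $h_w=c_wy_w$ and $\delta_w=c_w\bar s_wm_f$. The constants $\delta_w$ are general, and at $\eps=0$ we obtain
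\begin{equation}
\label{eq:limit}
\begin{aligned}
 U_{\tilde w}&=U_w\Omega(\ell_e),& U_w&=U_o\Theta(h_w)\Lambda(\kappa_w),\\
 U'_{\tilde w}&=U'_w\Omega(\ell_e),& U'_w&=U'_o\Theta(h_w+\delta_w)\Lambda(\kappa_w).
\end{aligned}
\end{equation}
With the normalization $U_{o_1}=U'_{o_1}=1$, this is a square system. An isolated solution deforms to an isolated solution of $(*_\eps)$ in which $s_e\to\infty$ for every link $e$. It remains to show that the solution set of~\eqref{eq:limit} is finite and nonempty.

\emph{Step 3: lines on the sphere.}
Put $p_w=U'_wU_w^{-1}$. Let $\xi_o$ be the first column of $U_o$, and let $\nu_o$ be the nilpotent matrix $\eta\mapsto\det(\xi_o,\eta)\,\xi_o$. Given the first row of~\eqref{eq:limit}, the second row is equivalent to
\[
 p_{\tilde w}=p_w\ \text{ for links},\qquad p_w=p_o(1+\delta_w\nu_o)\ \text{ for arms}.
\]
So the two ends of each link coincide. Each cluster lies on an affine line contained in $\SP$, with parameter $0$ at the center and $\delta_w$ at $w$. The lines of two linked clusters are distinct exactly when their vectors $\xi$ are independent, and this holds because $\ell_e\neq0$. Call a placement with these three properties a \emph{line configuration}.

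Conversely, a line configuration determines nonzero nilpotent matrices $\nu_o$, hence each $\xi_o$ up to sign. The first column of $U_w$ must be $\kappa_w\xi_o$, where $\kappa_o=1$. For a link $e=w\tilde w$, the number $\ell_e$ must be the determinant of the first columns of $U_w$ and $U_{\tilde w}$, which is nonzero. The link equation then holds for a unique choice of the two second columns. Each arm equation holds for a unique $h_w$, and finally $U'_w=p_wU_w$. So it suffices to show that the set of line configurations, up to motions, is finite and nonempty.

\emph{Step 4: the pentagon.}
Put $d(q,\tilde q)=\langle q,\tilde q\rangle-1$. Two distinct points of $\SP$ span a line in $\SP$ if and only if $d(q,\tilde q)=0$. Let $q_i=p_{o_i}$. The line of the $i$-th cluster passes through $q_i$ and $q_{i+1}$, so $d(q_i,q_{i+1})=0$. Put $z_i=d(q_i,q_{i+2})$.

The middle cluster of the $i$-th path joins the points $(1-a_i)q_i+a_iq_{i+1}$ and $(1-b_i)q_{i+2}+b_iq_{i+3}$. The numbers $a_i,b_i$ are quotients of the $\delta_w$, and are general. The vanishing of $d$ on this pair of points reads
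\[
 z_{i+3}=\frac{b_i-1}{b_i}\,z_i+\frac{a_i}{a_i-1}\,z_{i+1}\qquad(i=1,\dots,4).
\]
When all $a_i=0$, these equations prescribe the four ratios $z_1/z_3$, $z_4/z_1$, $z_2/z_4$ and $z_5/z_2$. Hence for general $a_i,b_i$ too, their solutions are the multiples $z=c\bar z$ of one general vector $\bar z$.

The Gram matrix of the $q_i$ is $\mathbf 1\mathbf 1^t+cW$, where $W$ is symmetric, $W_{i,i+2}=\bar z_i$, and the remaining entries vanish. Five vectors in $\C^4$ are dependent, so
\[
 c^4\,\det W\,\bigl(c+\mathbf 1^tW^{-1}\mathbf 1\bigr)=0.
\]
Both $\det W$ and $\mathbf 1^tW^{-1}\mathbf 1$ are nonzero, since at $\bar z=(1,\dots,1)$ they equal $2$ and $5/2$. If $c=0$, two consecutive sides have orthogonal isotropic directions in the nondegenerate three-dimensional space $q_i^\perp$. They then coincide, which is excluded. So $c$ is uniquely determined. The Gram matrix has rank exactly four because $cW$ is invertible. Hence the $q_i$ exist, and are unique up to the orthogonal group.

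These points do give a line configuration. As all $z_i\ne0$, consecutive points $q_i$ are distinct, and so are consecutive sides. Sides $i$ and $i+2$ are disjoint: a common point $q=(1-a)q_i+aq_{i+1}$ would satisfy $(1-a)z_i=d(q,q_{i+2})=0$, so that $a=1$ and $z_{i+1}=d(q,q_{i+3})=0$. The line of each middle cluster is therefore well defined, and distinct from the two sides that it joins.
\end{proof}

\begin{remark}
The conformations of $H_*$ found above do not shrink to a point when all bond lengths tend to zero. They converge to configurations of isotropic lines. A Euclidean formula derived from Theorem~\ref{thm:main} would have to subtract all contributions of this kind. We do not know whether they have a combinatorial description.
\end{remark}

\section{A computed example}
\label{sec:ex}

We run the algorithm by hand on the ring with six bonds, for which $L=1$. Number the bonds cyclically, and regard them as the vertices of a hexagon. A split listed in Step~2 of the algorithm has at least three of the four labels of each atom on one side. The entry $c_e(\sigma)$ is nonzero exactly when the two atoms of $e$ are assigned to different sides. So $c(\sigma)$ is supported on the two ends of a diagonal of the hexagon.

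The trees with nonzero weight and independent vectors $c(\sigma)$ correspond to the $14$ triangulations of the hexagon, with a sign at every vertex that lies on a diagonal. All of them have weight one. Call the vertices that lie on no diagonal \emph{ears}. Up to exchanging $T$ and $T'$, the positive pairs are as follows.
\begin{center}
\begin{tabular}{cccc}
\toprule
ears of $T$ & ears of $T'$ & number of pairs & $|\det C(T,T')|$\\
\midrule
$\{2,5\}$ & $\{3,6\}$ & $2$ & $2$\\
$\{2,6\}$ & $\{3,5\}$ & $2$ & $2$\\
$\{1,4\}$ & $\{2,6\}$ & $4$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
The sum in Theorem~\ref{thm:main} is $2\cdot(2+2+4)\cdot2=32$, so $N_\SP=16$. This agrees with the classical Euclidean count.

\end{document}
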